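\documentclass[12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{rk}{Remark}

\newcommand{\rn}{{\mathbb R}}

\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\g}{grad}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\ricci}{Ricci}

\begin{document}

\begin{abstract}
Loubeau and Ou proved that a map between Riemannian manifolds preserves local
biharmonic functions exactly when it is horizontally weakly conformal, biharmonic,
$4$-harmonic and solves one further scalar equation. We give a short proof of their
theorem. The last three conditions come from the coefficients of one intrinsic formula
for the bi-Laplacian of a composition, and all four are detected by the first four
powers of a single function.
\end{abstract}

\title[A short proof for biharmonic morphisms]{A short proof of the characterization
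of biharmonic morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The theory of harmonic morphisms rests on the theorem of Fuglede and Ishihara, which
identifies the maps preserving local harmonic functions with the horizontally weakly
conformal harmonic maps (\cite{Fug,Ish}, see also~\cite{B-W}).

The same question for the bi-Laplacian was raised by Ou in~\cite{Ou} and pursued
in~\cite{L-O1}. Its geometric answer, due to Loubeau and Ou (\cite[Theorem~1]{L-O2}),
consists of four conditions: horizontal weak conformality, biharmonicity,
$4$-harmonicity and an equation coupling the dilation with the tension field.

Their proof expands the bi-Laplacian of a composition in harmonic coordinates on both
manifolds, inserts biharmonic test functions supplied by a quoted existence result, and
then recognizes the resulting system through computations with Christoffel symbols.
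Later work on related classes of maps, by Ghandour and Ou (\cite{G-O}) and by Ghandour
and Gudmundsson (\cite{G-G}), obtains characterizations when the target is Euclidean.

The purpose of this note is to prove the theorem of Loubeau and Ou, in full generality,
without any of these three steps. A cut-off argument shows that a test function need
only be biharmonic at one point. Horizontal weak conformality then follows from one
fourth power, before anything has been expanded. Once it is known, the bi-Laplacian of
a composition takes a few lines to compute, and displays the $4$-tension and bitension
fields in their intrinsic form.

Besides the Ricci identity, the only outside result we use is the Schauder theory of
the Dirichlet problem for the Laplacian on a ball.

\section{Tension fields and horizontal conformality}

We first recall the equations involved. Throughout, $\phi : (M^m,g) \to (N^n,h)$ is a
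smooth map between Riemannian manifolds, $\tau = \tau(\phi) = \tr \nabla d\phi$ is its
tension field and $\{e_i\}$ is a local orthonormal frame on $M$.

\begin{de}
The map $\phi$ is {\em $4$-harmonic} if its {\em $4$-tension field}
$$ \tau_4(\phi) = |d\phi|^2 \tau + d\phi(\g |d\phi|^2) $$
vanishes, and {\em biharmonic} if its {\em bitension field}
$$ \tau^2(\phi) = \tr_g \nabla^2 \tau - R^N(d\phi(e_i),\tau)\, d\phi(e_i) $$
vanishes. These are the Euler-Lagrange equations of $\int |d\phi|^4$ and of
$\int |\tau|^2$ (\cite{Jiang}).
\end{de}

\begin{de}
The map $\phi$ is {\em horizontally weakly conformal}, of {\em dilation}
$\lambda : M \to [0,\infty)$, if at each point $x$ either $d\phi_x = 0$ and
$\lambda(x)=0$, or $d\phi_x$ sends $(\ker d\phi_x)^\perp$ onto $T_{\phi(x)}N$ and
multiplies lengths by $\lambda(x)>0$.
\end{de}

\noindent Conventions: Repeated indices are summed and $TN$ is identified with $T^*N$
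by $h$. Tensor fields on $N$ are regarded as fields along $\phi$, and we often omit
``$\circ\,\phi$''. We take $\Delta f = \tr \nabla df$ and
$R(X,Y) = [\nabla_X,\nabla_Y] - \nabla_{[X,Y]}$, so the Ricci identity for a function
$f$ on $N$ gives
\begin{equation}\label{ricci}
\tr_h \nabla^2 df = d(\Delta f) + df \circ \ricci^N .
\end{equation}

\begin{rk}
i) The adjoint $(d\phi_x)^*$ has image $(\ker d\phi_x)^\perp$, so horizontal weak
conformality means $d\phi \circ (d\phi)^* = \lambda^2\, \mathrm{Id}$. This can be
written in either of the forms
\begin{equation}\label{hwc}
|d(u\circ\phi)|^2 = \lambda^2 |du|^2 \ \text{ for all local functions } u,
\qquad d\phi(e_i)\otimes d\phi(e_i) = \lambda^2 h .
\end{equation}
ii) For such a map, $|d\phi|^2 = n\lambda^2$, so $\lambda^2$ is smooth, and
\eqref{hwc} gives
\begin{equation}\label{tensions}
\tau_4(\phi) = n\,[\lambda^2 \tau + d\phi(\g \lambda^2)] , \qquad
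\tau^2(\phi) = \tr_g \nabla^2 \tau + \lambda^2 \ricci^N(\tau) .
\end{equation}
iii) For a tensor field $T$ on $N$, the chain rule reads
$$ \nabla^2_{X,Y}(T\circ\phi) = \nabla^2_{d\phi(X),d\phi(Y)} T
+ \nabla_{\nabla d\phi(X,Y)} T .$$
If $\phi$ is horizontally weakly conformal, its trace is, by \eqref{hwc},
\begin{equation}\label{chain}
\tr_g \nabla^2 (T\circ\phi) = \lambda^2 \tr_h \nabla^2 T + \nabla_\tau T .
\end{equation}
These formulas hold at every point, critical or not, and in all dimensions.
\end{rk}

\section{Characterizing biharmonic morphisms}

In this section, we prove the characterization and then try it on the inversion in the
unit sphere.

\begin{de}
A smooth function $f$ is {\em biharmonic} if $\Delta^2 f = 0$. The map $\phi$ is a
{\em biharmonic morphism} if $f\circ\phi$ is biharmonic on $\phi^{-1}(U)$ whenever $f$
is biharmonic on an open set $U\subset N$ meeting $\phi(M)$.
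\end{de}

The statement involves the $1$-form
$\langle d\phi,\tau\rangle : X \mapsto \langle d\phi(X),\tau\rangle$ and the symmetric
tensor
$$ S = d\phi(e_i)\otimes \nabla_{e_i}\tau + \nabla_{e_i}\tau \otimes d\phi(e_i) ,$$
normalized, as in~\cite{L-O2}, without a factor $\tfrac12$.

\begin{thm}[Loubeau-Ou]\label{main}
A smooth map $\phi : (M^m,g) \to (N^n,h)$ is a biharmonic morphism if and only if it is
horizontally weakly conformal, biharmonic and $4$-harmonic, and its dilation $\lambda$
satisfies
\begin{align}\label{long}
& |\tau|^4 - 2(\Delta\lambda^2)|\tau|^2
+ 4(\Delta\lambda^2) \di\langle d\phi,\tau\rangle + n(\Delta\lambda^2)^2 \\
& + 2\langle d\phi,\tau\rangle(\g |\tau|^2) + |S|^2 = 0 . \notag
\end{align}
\end{thm}

We need two lemmas. The first contains all of the computation. Its closest precedent
is the formula obtained in~\cite[Section~2]{G-O} for maps into $\rn^n$ which pull back
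harmonic functions to biharmonic ones. The tensor $A$ below appears in~\cite{L-O2},
through its components in harmonic coordinates, together with the value of its norm.

\begin{lem}\label{formula}
Let $\phi$ be horizontally weakly conformal of dilation $\lambda$, and put
$$ A = (\Delta\lambda^2)\, h + \tau\otimes\tau + S .$$
Then, for every local smooth function $f$ on $N$,
\begin{equation}\label{key}
\Delta^2(f\circ\phi) = \lambda^4 \Delta^2 f + \tfrac{2}{n}\, d(\Delta f)(\tau_4(\phi))
+ \langle \nabla df, A\rangle + df(\tau^2(\phi)) .
\end{equation}
Moreover, $|A|^2$ is the left-hand side of Equation~\eqref{long}.
\end{lem}

\begin{proof}
By \eqref{chain}, $\Delta(f\circ\phi) = \lambda^2 \Delta f + df(\tau)$. We take the
Laplacian of each term with the Leibniz rule, using \eqref{chain} for $T=\Delta f$ in
the first, and \eqref{chain} for $T=df$, followed by \eqref{ricci}, in the second:
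\begin{align*}
\Delta(\lambda^2\Delta f) &= \lambda^4\Delta^2 f + \lambda^2 d(\Delta f)(\tau)
+ 2\, d(\Delta f)(d\phi(\g\lambda^2)) + (\Delta\lambda^2)\Delta f ,\\
\Delta(df(\tau)) &= \lambda^2 d(\Delta f)(\tau) + \lambda^2 df(\ricci^N(\tau))
+ \nabla df(\tau,\tau) \\
&\quad + 2\,\nabla df(d\phi(e_i),\nabla_{e_i}\tau) + df(\tr_g\nabla^2\tau) .
\end{align*}
In view of \eqref{tensions}, the sum is \eqref{key}. As for the norm,
$$ |A|^2 = n(\Delta\lambda^2)^2 + |\tau|^4 + |S|^2
+ 2(\Delta\lambda^2)(|\tau|^2 + \tr S) + 2\langle S,\tau\otimes\tau\rangle ,$$
and it suffices to substitute
\begin{align*}
\tr S &= 2\langle d\phi(e_i),\nabla_{e_i}\tau\rangle
= 2\di\langle d\phi,\tau\rangle - 2|\tau|^2 ,\\
\langle S,\tau\otimes\tau\rangle
&= 2\langle d\phi(e_i),\tau\rangle\langle\nabla_{e_i}\tau,\tau\rangle
= \langle d\phi,\tau\rangle(\g|\tau|^2) . \qedhere
\end{align*}
\end{proof}

The second lemma contains all of the analysis. Correcting an approximate solution of an
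elliptic equation by a small term is a classical device (cf.~\cite{Bers}), and only a
crude form of it is needed here.

\begin{lem}\label{approx}
Let $f$ be smooth near $q\in N$, with $\Delta^2 f(q)=0$. Then, on some ball around $q$,
$f$ is the $C^4$-limit of smooth functions $f_\epsilon$, each biharmonic on its own
neighbourhood of $q$.
\end{lem}

\begin{proof}
Choose a chart $y$ centered at $q$ whose image contains the closed unit ball
$\overline B$, with $f$ defined on it. We use the following standard fact: for every
$k\geqslant 0$ and $\psi\in C^{k,1/2}(\overline B)$, the problem $\Delta w=\psi$,
$w|_{\partial B}=0$ has a unique solution $w=G\psi$ in $C^{k+2,1/2}(\overline B)$
(\cite[Theorems~6.14 and~6.19]{G-T}; for $n=1$, integrate twice). By the open mapping
theorem, $G : C^{k,1/2}\to C^{k+2,1/2}$ is bounded.

Let $\chi\in C^\infty_c(B)$ be equal to $1$ near $0$ and, for $0<\epsilon<1$, set
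$$ \psi_\epsilon(y) = \chi(y/\epsilon)\,\Delta^2 f(y), \qquad
f_\epsilon = f - G(G\psi_\epsilon) .$$
Then $f_\epsilon$ is smooth and $\Delta^2 f_\epsilon = \Delta^2 f-\psi_\epsilon$
vanishes near $q$. Since $\Delta^2 f(y)=O(|y|)$, we have
$|\psi_\epsilon|\leqslant C\epsilon$ and $|\partial\psi_\epsilon|\leqslant C$, with $C$
independent of $\epsilon$, whence
$$ |\psi_\epsilon(y)-\psi_\epsilon(z)| \leqslant C\min(2\epsilon,|y-z|)
\leqslant C\sqrt{2\epsilon}\;|y-z|^{1/2} .$$
So $\psi_\epsilon\to 0$ in $C^{0,1/2}$ and $f_\epsilon\to f$ in $C^{4,1/2}$, as
$\epsilon\to 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If the four conditions hold, Lemma~\ref{formula} gives $A=0$ and
$\Delta^2(f\circ\phi)=\lambda^4\Delta^2 f$, so $\phi$ is a biharmonic morphism.

Conversely, let $\phi$ be a biharmonic morphism, $p\in M$ and $q=\phi(p)$. If
$\Delta^2 f(q)=0$, the functions of Lemma~\ref{approx} satisfy
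$\Delta^2(f_\epsilon\circ\phi)(p)=0$, and in the limit $\Delta^2(f\circ\phi)(p)=0$. A
linear form which vanishes on the kernel of another is a multiple of it, so there is a
number $c(p)$ such that
\begin{equation}\label{prop}
\Delta^2(f\circ\phi)(p) = c(p)\,\Delta^2 f(q) \quad
\text{for all smooth $f$ defined near $q$.}
\end{equation}
Let $u$ be a smooth function with $u(q)=0$, the covector $du_q$ being arbitrary.

Take $f=u^4$. On any Riemannian manifold, $\Delta^2(v^4)=24|dv|^4$ at a zero of $v$, so
\eqref{prop} becomes $|d(u\circ\phi)_p|^4=c(p)|du_q|^4$. As $p$ is arbitrary,
\eqref{hwc} shows that $\phi$ is horizontally weakly conformal, with $\lambda^4=c$.
Lemma~\ref{formula} now applies and turns \eqref{prop} into
$$ \tfrac{2}{n}\, d(\Delta f)(\tau_4(\phi)) + \langle\nabla df,A\rangle
+ df(\tau^2(\phi)) = 0 \quad\text{at $p$, for all $f$.} $$
The lower powers of $u$ remove these terms one after the other:
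\begin{itemize}
\item for $f=u^3$, we have $df=0$, $\nabla df=0$ and $d(\Delta f)=6|du|^2du$ at $q$, so
$\tau_4(\phi)=0$ at $p$;
\item for $f=u^2$, we have $df=0$ and $\nabla df=2\,du\otimes du$ at $q$, so the
symmetric tensor $A$ vanishes at $p$, which is Equation~\eqref{long};
\item for $f=u$, there remains $du(\tau^2(\phi))=0$, so $\tau^2(\phi)=0$ at $p$.
\qedhere
\end{itemize}
\end{proof}

\begin{rk}
i) The identity $\Delta^2(f\circ\phi)=\lambda^4\Delta^2 f$ for biharmonic morphisms is
known (see \cite[Section~3]{L-O2} and the survey~\cite[Section~8]{M-O}).
In~\cite{L-O2} it is a consequence of the theorem, whereas here it comes first. This
order of argument goes back to Fuglede's treatment of harmonic morphisms (\cite{Fug}),
and the comparison of kernels leading to \eqref{prop} is also used
in~\cite[Section~6]{N-P-W}. Those second-order arguments rely on sub- and superharmonic
functions. Lemma~\ref{approx} takes their place, as the bi-Laplacian has no maximum
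principle.\\
ii) The derivation of \eqref{prop} does not depend on the order being four. With
$G^k$ in Lemma~\ref{approx} and $u^{2k}$ in place of $u^4$, it shows that $\phi$
preserves the local solutions of $\Delta^k f=0$ if and only if it is horizontally weakly
conformal and $\Delta^k(f\circ\phi)=\lambda^{2k}\Delta^k f$ for all $f$. For $k=1$,
this and \eqref{chain} give the Fuglede-Ishihara theorem.
\end{rk}

In examples, the equation $A=0$ is easier to check than \eqref{long}. We illustrate
this with a second result of Loubeau and Ou (\cite[Theorem~2]{L-O2}).

\begin{cor}
The inversion $\phi(x)=x/|x|^2$ of $\rn^n\setminus\{0\}$ is a biharmonic morphism
exactly when $n=4$.
\end{cor}

\begin{proof}
Put $r=|x|$ and let $P=r^{-2}x\otimes x$ be the projection on the radial direction.
Then $d\phi=r^{-2}(I-2P)$, so $\phi$ is conformal with $\lambda^2=r^{-4}$. From
$\Delta(r^a x)=a(a+n)r^{a-2}x$ and \eqref{tensions}, we get
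$$ \tau=2(2-n)r^{-4}x , \qquad \tau_4(\phi)=2n(4-n)r^{-8}x ,$$
which forces $n=4$. In that case $\tau^2(\phi)=\Delta(-4r^{-4}x)=0$ and
$d\tau=-4r^{-4}(I-4P)$, so $S=-8r^{-6}(I+2P)$ and
\[ A = 8r^{-6}I+16r^{-6}P-8r^{-6}(I+2P)=0 . \qedhere \]
\end{proof}

\end{document}
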